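\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Multipliers in characteristic two]{Multipliers of rational maps in characteristic two:\\ generic injectivity and inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

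\begin{abstract}
Ji and Xie conjectured that a general rational map of degree $d\ge 2$ is
determined up to conjugacy by its multipliers of periods one and two.
G.-R.~Zhang proved this in every characteristic other than $2$. We settle
the remaining case, and we determine the field generated by the multiplier
invariants in characteristic $2$. The multiplier spectrum morphism is
generically injective, but for $d\ge3$ it is never birational onto its
image: it is purely inseparable of degree $4^{d-2}$ if periods up to two
are used, and of degree $2^{d-2}$ if periods up to any $n\ge3$ are used.
The proof lets the fixed points degenerate over a non-archimedean field,
reads off their tree from the multipliers, and then recovers their
positions from first-order approximations by Hensel lifting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

In 1987, McMullen~\cite{McM87} showed that the multipliers of the periodic
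points determine a complex rational map up to finitely many conjugacy
classes, unless it is a flexible Latt\`es map. Silverman~\cite{Sil98}
constructed the moduli space $M_d=\Rat_d/\PGL_2$ of maps of degree $d\ge2$
over $\Z$, and showed that the coefficients of the polynomials
\[
  \Lambda_n(f)=\prod_{f^{\circ n}(z)=z}\bigl(Y-(f^{\circ n})'(z)\bigr)
\]
are regular functions on it. Here the $d^n+1$ fixed points of the iterate
$f^{\circ n}$ are counted with multiplicity. Over any field, the
coefficients of $\Lambda_1,\dots,\Lambda_n$ therefore define the
\emph{multiplier spectrum morphism} $\tau_n$ from $M_d$ to an affine space.

We are concerned with two questions:
\begin{enumerate}
\item\label{Q1} Is $\tau_n$ generically injective, and from which $n$ on?
\item\label{Q2} Which rational functions on $M_d$ can be expressed in terms
of the multiplier invariants?
\end{enumerate}
In characteristic $0$, a positive answer to~\eqref{Q1} means that the answer
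to~\eqref{Q2} is ``all of them''. We answer both questions in characteristic
$2$, where this implication turns out to fail.

\subsection{Previous work}
For $d=2$, the morphism $\tau_1$ identifies $M_2$ with an affine plane. This
is due to Milnor~\cite{Mil93} over $\C$ and to Silverman~\cite{Sil98} over
$\Z$. Poonen asked whether $\tau_n$ is generically injective for large $n$
(see~\cite{Sil12}). Ji and Xie~\cite[Theorem~1.3]{JX25} proved this over
$\C$, and conjectured that $n=2$ suffices~\cite[Conjecture~1.8]{JX25}.
Gotou~\cite{Got23} treated $d=3$, and Huguin~\cite{Hug24} proved the analogue
for complex polynomials.

In characteristic $p>d$, Levy~\cite{Lev13} showed that $\tau_n$ is
generically finite for large $n$. The work closest to ours is that of
G.-R.~Zhang~\cite[Theorem~1.1]{Zha26}, who proved that $\tau_2$ is
generically injective for all $d\ge2$ over every field of characteristic
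different from~$2$.

\subsection{The field of multiplier invariants}
Let $k$ be an algebraically closed field. We write
$L=k(M_d)=k(\Rat_d)^{\PGL_2}$, and we let $E_n\subset L$ be the subfield
generated over $k$ by the coefficients of $\Lambda_1,\dots,\Lambda_n$. It is
the function field of the image of $\tau_n$. For a power $q$ of the
characteristic, $L^q$ denotes the subfield of $q$th powers.

\begin{thm}\label{T:main}
Suppose that $k$ has characteristic $2$, and let $d\ge2$. Then
\[
  E_2=E_1L^4\qquad\text{and}\qquad E_n=E_1L^2\quad\text{for all }n\ge3 .
\]
The extension $L/E_n$ is purely inseparable, of degree $4^{d-2}$ for $n=2$
and of degree $2^{d-2}$ for $n\ge3$.
\end{thm}

Together with Zhang's theorem, this removes the last restriction on the
field in the conjecture of Ji and Xie.

\begin{cor}\label{C:inj}
For every $d\ge 2$ and over every algebraically closed field, $\tau_2$ is
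generically injective.
\end{cor}

On the other hand, no number of periods removes the inseparability.

\begin{cor}\label{C:insep}
Suppose that $k$ has characteristic $2$ and that $d\ge3$. Then no $\tau_n$ is
birational onto its image. Moreover, every $f\in\Rat_d(k)$ has a first-order
deformation which is not induced by conjugation and along which all
$\Lambda_n$ are constant.
\end{cor}

\subsection{Recovering a map from its multipliers}
A general map is determined by its fixed points and their multipliers. The
latter are given by $\Lambda_1$, so the task is to find the cross ratios of
the fixed points. In characteristic $2$, all multipliers depend only on the
\emph{squares} of these cross ratios; see \S\ref{S:char2}.

To show that the squares can be recovered, we let the fixed points collide
at $d-1$ different scales in \S\ref{S:degen}. Exactly $d-1$ cycles of period
two then have bounded multiplier. The residues of these multipliers
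determine the labelled tree of the fixed points, and their first-order terms
form an invertible triangular matrix. In \S\ref{S:recover} we deduce that any
other map with the same multipliers has the same fixed points. A computation
with cycles of period three gives the exact degree.

Fixed-point indices and non-archimedean degenerations are also the tools
of~\cite{Zha26}, and degenerations are used in~\cite{Hug24} as well. The
reductions in \S\ref{S:trees} are rescaling limits in the sense of
Kiwi~\cite{Kiw15}. Our proof of Theorem~\ref{T:main} does not rely on any
of these results.

\subsection{Limitations}
We do not describe the locus where $\tau_n$ fails to be injective. In
positive characteristic it contains large families such as
$az+\psi(z^p)$; see~\cite{Lev13}. Since Theorem~\ref{T:main} is about the
generic point of $M_d$, it says nothing about polynomials.

\subsection{Notation}
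From now on $k$ is algebraically closed of characteristic $2$, and we
usually write $+$ for $-$. We let $\iota_0,\dots,\iota_d$ be indeterminates
subject only to $\sum_i\iota_i=1$, and we put
$K=k(\iota_0,\dots,\iota_d)$, with algebraic closure $\Kbar$. For a nonempty
proper subset $P\subset\{0,\dots,d\}$ we write
\[
  \iota_P=\sum_{i\in P}\iota_i .
\]
The $\iota_P$ are pairwise non-associate primes of the polynomial ring
$k[\iota_0,\dots,\iota_{d-1}]$, because they are the restrictions of pairwise
non-proportional linear forms to a hyperplane which misses the origin. In
particular they are transcendental over $k$.

\section{Fixed points in $\BP^1$}\label{S:fixed}

\subsection{Coordinates on the moduli space}\label{S:coord}
Suppose that a map $f$ of degree $d$ has $d+1$ distinct fixed points
$x_0,\dots,x_d$. Then their multipliers $\lambda_i$ are different from $1$,
and $1/(1+\lambda_i)$ is called the \emph{index} of $x_i$. The following
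normal form is classical.

\begin{lemma}\label{L:normal}
The indices $\epsilon_0,\dots,\epsilon_d$ of $f$ have sum $1$, and
\begin{equation}\label{E:normal}
  \frac1{z+f(z)}=\sum_{x_i\ne\infty}\frac{\epsilon_i}{z+x_i}.
\end{equation}
Conversely, given distinct points $x_i$ and nonzero scalars $\epsilon_i$ with
sum $1$, this formula defines a map of degree $d$ with these fixed points
and indices.
\end{lemma}

\begin{proof}
Both sides of~\eqref{E:normal} vanish at $\infty$, and they have the same
poles and principal parts. For the other claims we may conjugate so that all
$x_i$ are finite. Expanding at $\infty$ gives $\sum\epsilon_i=1$. Conversely,
\eqref{E:normal} says that $f=A/B$, where
\begin{equation}\label{E:AB}
  B=\sum_i\epsilon_i\prod_{j\ne i}(z+x_j),\qquad A=zB+\prod_j(z+x_j).
\end{equation}
Here $B$ is monic of degree $d$ and $\deg A\le d$. The two are coprime because
$B(x_i)\ne0$ for all $i$.
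\end{proof}

We normalize the fixed points by
\[
  x_0=0,\qquad x_j=t_jt_{j+1}\cdots t_{d-2}\quad(1\le j\le d-2),\qquad
  x_{d-1}=1,\qquad x_d=\infty,
\]
so that $t_j=x_j/x_{j+1}$. We treat $t=(t_1,\dots,t_{d-2})$ as indeterminates
over $K$, and we put
\[
  F=K(t),\qquad T_j=t_j^2,\qquad T=(T_1,\dots,T_{d-2}).
\]
Unless stated otherwise, $f$ now denotes the map over $F$ with these fixed
points and with indices $\iota_0,\dots,\iota_d$. Thus
$\lambda_i=1+1/\iota_i$. We write $\Lambda_n=\Lambda_n(f)$.

\begin{lemma}\label{L:descent}
Evaluation at $f$ embeds $L$ into $F$, and $F/L$ is Galois with group
$\mathfrak S_{d+1}$. We have $LK=F$. If $E$ is a field with
$E_1\subset E\subset L$, then
\[
  E=(EK)^{\mathfrak S_{d+1}}\qquad\text{and}\qquad [L:E]=[F:EK].
\]
\end{lemma}

\begin{proof}
Let $U\subset\Rat_d$ be the open set of maps with distinct fixed points.
Ordering these points gives an \'etale $\mathfrak S_{d+1}$-cover
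$\widetilde U\to U$, compatible with conjugation. By Lemma~\ref{L:normal},
$\widetilde U$ is the product of $\PGL_2$ with a variety whose function field
is $F$. Taking invariants under both groups gives
$L=F^{\mathfrak S_{d+1}}$.

The group $\mathfrak S_{d+1}$ permutes the distinct elements $\lambda_i$, so it
acts faithfully. The field $EK$ is the splitting field over $E$ of the
separable polynomial $\Lambda_1$, and its Galois group contains every
permutation of the roots. Hence $[EK:E]=(d+1)!$, and all claims follow.
\end{proof}

By this lemma $E_1L^qK=K(t_1^q,\dots,t_{d-2}^q)$ for $q=2,4$. Hence
Theorem~\ref{T:main} is equivalent to
\begin{equation}\label{E:goal}
  E_2K=K(T_1^2,\dots,T_{d-2}^2)\qquad\text{and}\qquad
  E_nK=K(T)\quad(n\ge3).
\end{equation}
There is nothing to prove for $d=2$, so we assume that $d\ge3$.

\subsection{Trees and reductions}\label{S:trees}
Let $\Omega\supset\Kbar$ be an algebraically closed field, complete for a
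nontrivial real valuation $v$ which is trivial on $\Kbar$. Let
$y_0,\dots,y_d\in\BP^1(\Omega)$ be distinct.

\begin{defn}
A \emph{vertex} of $(y_0,\dots,y_d)$ is a coordinate on $\BP^1$ in which the
$y_i$ have at least three distinct reductions, taken up to the action of
$\PGL_2$ of the valuation ring. The fibres of the reduction map define a
partition of $\{0,\dots,d\}$. If the vertex $\xi$ gives $e_\xi+1$ parts, we
call $e_\xi\ge2$ its \emph{degree}.
\end{defn}

The vertices are the branch points of the tree spanned by the $y_i$;
see~\cite[Chapter~I]{GP80}. This tree has $d+1$ ends, so
\begin{equation}\label{E:tree}
  \sum_\xi(e_\xi-1)=d-1 .
\end{equation}
We call a residue class at a vertex \emph{free} if it contains no $y_i$. Free
residue classes at different vertices are disjoint, since their points
retract to different points of the tree.

Let $h$ be the map with fixed points $y_i$ and indices $\iota_i$. For a vertex
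$\xi$, let $h_\xi$ be the map of degree $e_\xi$ over the residue field which
has, for each part $P$, a fixed point of index $\iota_P$ at the common
reduction $\bar y_P$ of the $y_i$ with $i\in P$.

\begin{lemma}\label{L:reduction}
Let $n\ge1$. Counted with multiplicity, $h_\xi^{\circ n}$ has
$e_\xi^n-e_\xi$ fixed points other than the $\bar y_P$. They lift, with
their multiplicities, to fixed points of $h^{\circ n}$ in free residue
classes at $\xi$. The multipliers of the lifts are integral and reduce to the
corresponding multipliers of $h_\xi^{\circ n}$.
\end{lemma}

\begin{proof}
The multiplier $1+1/\iota_P$ of $\bar y_P$ is not a root of unity. So the
$\bar y_P$ are simple fixed points of $h_\xi^{\circ n}$, which gives the count.

Choose the coordinate so that no $y_i$ reduces to $\infty$, and write $h=A/B$
as in~\eqref{E:AB}, viewed as a pair of forms of degree $d$. This pair is
integral. Its reduction is $H\cdot G$, where $G$ is the corresponding coprime
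pair for $h_\xi$ and $H=\prod_P(z+\bar y_P)^{\#P-1}$. As in~\cite{DeM05},
induction shows that the $n$th iterate of $(A,B)$ reduces to
$H_n\cdot G^{\circ n}$, where
\[
  H_n=\prod_{r=0}^{n-1}(H\circ G^{\circ r})^{d^{\,n-1-r}} .
\]
Hence the form which defines the fixed points of $h^{\circ n}$ reduces to
$H_n$ times the form which defines those of $h_\xi^{\circ n}$.

All zeros of $H$ are fixed by $h_\xi$. So $H_n$ does not vanish at any other
periodic point $\bar y$ of $h_\xi$. This proves the statement about
multiplicities. It also shows that $h^{\circ n}$ extends to a morphism near
$\bar y$ on the projective line over the valuation ring, which proves the
statement about multipliers.
\end{proof}

\section{Multipliers in characteristic two}\label{S:char2}

\subsection{An upper bound for the field}
We write $f=z+1/R$, where $R=\sum_{i<d}\iota_i/(z+x_i)$. Then
\begin{equation}\label{E:fprime}
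  f'=1+\frac{R'}{R^2},\qquad
  R'=\sum_{i<d}\frac{\iota_i}{z^2+x_i^2},\qquad
  R^2=\sum_{i<d}\frac{\iota_i^2}{z^2+x_i^2}.
\end{equation}
Hence $f'(z)=\phi(z^2)$ for a rational function $\phi$ with coefficients in
$K(T)$. Let $f^{(2)}$ be the map obtained by squaring the coefficients of $f$.
It is also defined over $K(T)$, and $f(z)^2=f^{(2)}(z^2)$.

\begin{prop}\label{P:upper}
For all $n\ge1$, the coefficients of $\Lambda_n$ lie in $K(T)$.
\end{prop}

\begin{proof}
The point $\infty$ contributes the factor $Y+\lambda_d^n\in K[Y]$. The other
periodic points have orbits which avoid the poles of $f$. Squaring maps the
fixed points of $f^{\circ n}$ bijectively to those of $(f^{(2)})^{\circ n}$,
and it preserves multiplicities. So the remaining factor of $\Lambda_n$ is the
characteristic polynomial of multiplication by
$\prod_{r<n}\phi\circ(f^{(2)})^{\circ r}$ on the finite $K(T)$-algebra of the
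affine fixed points of $(f^{(2)})^{\circ n}$.
\end{proof}

\subsection{Cycles of period two}
The next lemma applies to any map of the form~\eqref{E:normal} with
$x_d=\infty$. We keep the notation $\iota_i$ for the indices.

\begin{lemma}\label{L:two}
Let $\{z,w\}$ be a cycle of exact period two, with multiplier $\mu$. Put
$u_i=(w+x_i)/(z+x_i)$ for $i<d$ and $u_d=1$. Then
\[
  \sum_{i=0}^d\iota_iu_i=\sum_{i=0}^d\iota_iu_i^{-1}=0,\qquad
  \mu=\Bigl(\sum_{i=0}^d\iota_iu_i^2\Bigr)
      \Bigl(\sum_{i=0}^d\iota_iu_i^{-2}\Bigr).
\]
\end{lemma}

\begin{proof}
We have $1+u_i=(z+w)/(z+x_i)$ for $i<d$. So the equation $(z+w)R(z)=1$ reads
$\sum\iota_i(1+u_i)=1$, that is, $\sum\iota_iu_i=0$. By~\eqref{E:fprime},
\[
  f'(z)=1+(z+w)^2R'(z)=1+\sum\iota_i(1+u_i)^2=\sum\iota_iu_i^2 .
\]
Exchanging $z$ and $w$ inverts all $u_i$.
\end{proof}

Note that these formulas are unchanged if all $u_i$ are multiplied by a
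common factor.

\subsection{Quadratic maps}\label{S:quad}
Let $a,b,c\notin\{0,1\}$ satisfy $a+b+c=1$, and let $g$ be the quadratic map
with fixed points $0,1,\infty$ of indices $a,b,c$. Explicitly,
\[
  g(\zeta)=\zeta+\frac{\zeta}{s(\zeta)}
          =\gamma\,\zeta\,\frac{\zeta+\alpha}{\zeta+\beta},
\]
where
\[
  s(\zeta)=a+\frac{b\zeta}{\zeta+1},\qquad
  \alpha=\frac{b+c}{c},\qquad \beta=\frac a{a+b},\qquad \gamma=\frac c{a+b}.
\]
The function $s$ has degree one, with $s(\alpha)=1$ and $s(\beta)=0$. Neither
$\alpha$ nor $\beta$ lies in $\{0,1,\infty\}$.

\begin{lemma}\label{L:quad}\hfill
\begin{enumerate}
\item\label{quad1} The map $g$ has a unique cycle of exact period two, and
its multiplier is $1+1/(abc)$. The quantities $u_0,u_1$ of Lemma~\ref{L:two}
satisfy
\[
  u_0+\frac1{u_0}=\frac1{ac},\qquad u_1+\frac1{u_1}=\frac1{bc},\qquad
  \frac{u_0}{u_1}+\frac{u_1}{u_0}=\frac1{ab}.
\]
\item\label{quad2} Each of $\alpha$ and $\beta$ has two distinct preimages,
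and
\[
  \sum_{g(\zeta)=\beta}g'(\zeta)=\frac1a+\frac1b,\qquad
  \sum_{g(\zeta)=\alpha}\frac{\zeta^2}{\alpha^2}\,g'(\zeta)=\frac1b+\frac1c .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $2$, a multiplier different from $1$ has square different
from $1$. So the three fixed points of $g$ are simple fixed points of
$g^{\circ2}$, and the two others form a cycle. Lemma~\ref{L:two} gives
$bu_1=au_0+c$ and $b/u_1=a/u_0+c$. Multiplying these and using
$a^2+b^2+c^2=1$ yields the first identity, and the other two follow in the
same way. The multiplier is therefore
\[
  a^2+b^2+c^2+\frac{ac}{(ac)^2}+\frac{bc}{(bc)^2}+\frac{ab}{(ab)^2}
  =1+\frac1{abc}.
\]

The preimages of $\beta$ are the roots of
$q(\zeta)=\gamma\zeta^2+(\gamma\alpha+\beta)\zeta+\beta^2$. They are distinct,
since $q'=\gamma\alpha+\beta=1/(a+b)$. We have
\[
  q(\beta)=\gamma\beta(\alpha+\beta)=\frac{ab}{(a+b)^3},\qquad
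  g'(\zeta)=\gamma+\frac{q(\beta)}{(\zeta+\beta)^2}.
\]
Hence the first sum equals
$q(\beta)\,\bigl(q'/q(\beta)\bigr)^2=(a+b)/(ab)$. Conjugation by
$\zeta\mapsto1/\zeta$ exchanges $a$ and $c$, and the conjugate map has its
finite pole at $1/\alpha$. This gives the statements about $\alpha$.
\end{proof}

\section{Degenerating the fixed points}\label{S:degen}

Let $\calO=\Kbar[[t_1,\dots,t_{d-2}]]$, with maximal ideal $\m$, and let
$\calO_0=\Kbar[[T_1,\dots,T_{d-2}]]$ be its subring of squares. We equip
$\calO$ with the monomial valuation $v$ which is trivial on $\Kbar$ and has
$v(t_j)=2^j$. Distinct products $t_i\cdots t_{j-1}=x_i/x_j$ then have distinct
valuations. We fix a complete algebraically closed extension $\Omega$ of
$\Frac\calO$.

The vertices of $(x_0,\dots,x_d)$ are the coordinates $\zeta=z/x_j$ for
$1\le j\le d-1$. The partition at the $j$th vertex is
\begin{equation}\label{E:partition}
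  \{0,\dots,j-1\},\qquad\{j\},\qquad\{j+1,\dots,d\}.
\end{equation}
We denote the sums of the indices over these parts by $a_j,b_j,c_j$, and the
associated objects of \S\ref{S:quad} by $g_j,s_j,\alpha_j,\beta_j$.

Put $S(z)=zR(z)$, so that
\begin{equation}\label{E:S}
  f(z)=z+\frac z{S(z)},\qquad
  f'(z)=1+\frac1{S(z)}+\frac{zS'(z)}{S(z)^2}.
\end{equation}
The function $S_j(\zeta)=S(x_j\zeta)$ is given by
\begin{equation}\label{E:Sj}
  S_j(\zeta)=\iota_0+\sum_{1\le i\le j}\frac{\iota_i\,\zeta}{\zeta+x_i/x_j}
  +\sum_{j<i<d}\frac{\iota_i\,(x_j/x_i)\,\zeta}{1+(x_j/x_i)\,\zeta}.
\end{equation}
It is regular over $\calO$ away from the residue classes $0,1,\infty$, and it
reduces to $s_j$ modulo $\m$.

\begin{rk}\label{R:squares}
If a cycle consists of points of $\Frac\calO$, then its multiplier lies in
$\Frac\calO_0$, because $f'(z)=\phi(z^2)$. Moreover
$\calO\cap\Frac\calO_0=\calO_0$, since $\calO_0$ is normal and $\calO$ is
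integral over it.
\end{rk}

\subsection{Hensel lifting}
We first construct the cycles which visit more than one scale.

\begin{lemma}\label{L:lift}
Let $n\in\{2,3\}$, and let $(j_r)_{r\in\Z/n\Z}$ be a nonconstant sequence in
$\{1,\dots,d-1\}$. Choose $\bar\zeta_r\in\Kbar$ such that
\[
  \begin{cases}
   \bar\zeta_r=\beta_{j_r}&\text{if }j_{r+1}>j_r,\\
   \bar\zeta_r=\alpha_{j_r}&\text{if }j_{r+1}<j_r,\\
   g_{j_r}(\bar\zeta_r)=\bar\zeta_{r+1}&\text{if }j_{r+1}=j_r.
  \end{cases}
\]
Then the $\bar\zeta_r$ have lifts $\zeta_r\in\calO^\times$ such that the
points $z_r=x_{j_r}\zeta_r$ form a cycle of $f$. In the three cases,
respectively, we have the following congruences between units modulo $\m$:
\[
  \frac{x_{j_r}^2}{x_{j_{r+1}}^2}f'(z_r)\equiv
   \bar\zeta_{r+1}^{\,2}\,\frac{s_{j_r}'(\beta_{j_r})}{\beta_{j_r}},\qquad
  f'(z_r)\equiv\alpha_{j_r}s_{j_r}'(\alpha_{j_r}),\qquad
  f'(z_r)\equiv g_{j_r}'(\bar\zeta_r).
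\]
If $i=\min_r j_r$ and $j=\max_r j_r$, then the multiplier of the cycle lies in
$(T_i\cdots T_{j-1})^{-1}\calO_0^\times$.
\end{lemma}

\begin{proof}
By~\eqref{E:S}, the equation $f(x_l\zeta)=x_m\eta$ can be written as
\begin{align*}
  S_l(\zeta)&=\frac{\rho\zeta}{\rho\zeta+\eta}
     &&\text{if }l<m,\text{ where }\rho=x_l/x_m\in\m,\\
  S_l(\zeta)&=\frac{\zeta}{\zeta+\rho\eta}
     &&\text{if }l>m,\text{ where }\rho=x_m/x_l\in\m,\\
  \eta&=\zeta+\frac{\zeta}{S_l(\zeta)} &&\text{if }l=m.
\end{align*}
Modulo $\m$ these become $s_l(\zeta)=0$, $s_l(\zeta)=1$ and
$\eta=g_l(\zeta)$.

The third case occurs for at most one $r$, and then $\bar\zeta_{r+1}$ is
$\alpha_{j_r}$ or $\beta_{j_r}$. So no $\bar\zeta_r$ lies in
$\{0,1,\infty\}$, and in the third case $g_{j_r}'(\bar\zeta_r)\ne0$ by
Lemma~\ref{L:quad}\eqref{quad2}. The Jacobian matrix of the reduced system is
therefore triangular, after reordering, with nonzero diagonal. Hensel's lemma
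gives the lifts.

The congruences follow by substituting the three equations
into~\eqref{E:S}. For $n\le3$, the steps with $j_{r+1}>j_r$ cover the interval
from $i$ to $j$ exactly once. The last claim now follows from
Remark~\ref{R:squares}.
\end{proof}

For $i<j$, let $\mu_{ij}\in(T_i\cdots T_{j-1})^{-1}\calO_0^\times$ be the
multiplier of the cycle attached to the sequence $(i,j)$.

The cycle of period two of $g_j$ has multiplier different from $1$. By
Hensel's lemma it lifts uniquely to a cycle $\{x_j\zeta,x_j\eta\}$ of $f$ with
$\zeta,\eta\in\calO^\times$. Its multiplier $\mu_j$ lies in $\calO_0$, and
\begin{equation}\label{E:residue}
  \mu_j\equiv1+\frac1{a_jb_jc_j}\pmod\m .
\end{equation}
These $d-1$ residues are pairwise distinct, by unique factorization.

We have now found $(d-1)+\binom{d-1}2=\binom d2$ distinct cycles of period
two. With the $x_i$ they account for all $d^2+1$ fixed points of $f^{\circ2}$.
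Hence
\begin{equation}\label{E:Lambda2}
  \Lambda_2=\Pi^2\prod_{i=0}^d(Y+\lambda_i^2),\qquad\text{where}\quad
  \Pi=\prod_{j=1}^{d-1}(Y+\mu_j)\prod_{1\le i<j\le d-1}(Y+\mu_{ij}).
\end{equation}

\begin{lemma}\label{L:Pi}
The coefficients of $\Pi$ lie in $K(T)$.
\end{lemma}

\begin{proof}
The squares of the points of period two are simple fixed points of
$(f^{(2)})^{\circ2}$, so they are separable over $K(T)$. The absolute Galois
group of $K(T)$ permutes the cycles $\{z^2,w^2\}$ of $f^{(2)}$, and hence the
multipliers $\phi(z^2)\phi(w^2)$.
\end{proof}

\subsection{Approximations}
The bounded multipliers $\mu_j$ can serve as formal coordinates.

\begin{prop}\label{P:jacobian}
The matrix $\bigl(\partial\mu_j/\partial T_l\bigr)_{1\le j,l\le d-2}$ is
invertible over $\calO_0$.
\end{prop}

\begin{proof}
If we set $t_j=0$, then $S_j$ no longer depends on $t_l$ for $l>j$,
by~\eqref{E:Sj}. By uniqueness of the lift, neither does $\mu_j$. So the matrix
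is triangular at $T=0$, and it remains to show that the coefficient of $T_j$
in $\mu_j$ is nonzero.

We apply Lemma~\ref{L:two} to the cycle $\{x_j\zeta,x_j\eta\}$. All $u_i$ lie
in $\calO^\times$, so we may set $t_l=0$ for all $l\ne j$ in the resulting
identities. Then the $u_i$ take the four values
\[
  u=\frac\eta\zeta,\qquad \tilde u=\frac{\eta+1}{\zeta+1},\qquad
  y=\frac{1+t_j\eta}{1+t_j\zeta},\qquad \tilde y=1,
\]
for $i<j$, $i=j$, $i=j+1$ and $i>j+1$, respectively. The corresponding sums of
indices are
\[
  a=a_j,\qquad b=b_j,\qquad e=b_{j+1},\qquad h=c_{j+1},
\]
and $e+h=c=c_j$.

We divide all four values by $(ey+h\tilde y)/c$, which is $1$ modulo $t_j$,
and keep their names. Now $ey+h\tilde y=c$, so
\[
  y=1+h\varepsilon,\qquad \tilde y=1+e\varepsilon,\qquad
  \text{where }\varepsilon=(y+\tilde y)/c .
\]
Since $\zeta+\eta$ is a unit, $\varepsilon$ is $t_j$ times a unit. We also have
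$e/y+h/\tilde y\equiv c$ modulo $t_j^2$. The two linear relations of
Lemma~\ref{L:two} thus give
\[
  au+b\tilde u=c,\qquad \frac au+\frac b{\tilde u}\equiv c\pmod{t_j^2}.
\]

The constant terms $u_0,u_1$ of $u,\tilde u$ are the quantities of
Lemma~\ref{L:quad}\eqref{quad1}, and they solve this system exactly. Its
Jacobian determinant there is $ab(u_0^{-2}+u_1^{-2})$. This is nonzero, since
$u_0/u_1+u_1/u_0\ne0$. Hence $u\equiv u_0$ and $\tilde u\equiv u_1$ modulo
$t_j^2$, and their squares are constant modulo $t_j^4$.

Put $A_\pm=au_0^{\pm2}+bu_1^{\pm2}+c$. Since
$ey^{\pm2}+h\tilde y^{\pm2}\equiv c+ceh\,\varepsilon^2$ modulo $t_j^4$, we get
\[
  \mu_j\equiv(A_++ceh\,\varepsilon^2)(A_-+ceh\,\varepsilon^2)
  \equiv A_+A_-+ceh\,(A_++A_-)\,\varepsilon^2\pmod{t_j^4}.
\]
Finally, Lemma~\ref{L:quad}\eqref{quad1} gives
\[
  A_++A_-=\frac a{(ac)^2}+\frac b{(bc)^2}=\frac{a+b}{abc^2}\ne0 .\qedhere
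\]
\end{proof}

For period three we use unbounded multipliers instead.

\begin{prop}\label{P:three}
For each $i\in\{1,\dots,d-2\}$, the polynomial $\Lambda_3$ has a root of odd
multiplicity in $T_i^{-1}\calO_0^\times$.
\end{prop}

\begin{proof}
Lemma~\ref{L:lift} gives four cycles for each pair $l<m$, two for the sequence
$(l,l,m)$ and two for $(l,m,m)$. It also gives two cycles for each set of
three scales, one for each cyclic order. These cycles are distinct, and their
multipliers are not integral. By Lemma~\ref{L:reduction}, each vertex
contributes $6$ fixed points of $f^{\circ3}$ with integral multiplier, and
there are the $d+1$ fixed points of $f$. Since
\[
  12\binom{d-1}2+6\binom{d-1}3+6(d-1)+(d+1)=d^3+1,
\]
this is a complete list. So the roots of $\Lambda_3$ of valuation $-v(T_i)$
are the multipliers $\nu_1,\dots,\nu_4\in T_i^{-1}\calO_0^\times$ of the four
cycles attached to the pair $i<i+1$, each repeated three times.

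Write $\alpha=\alpha_{i+1}$ and $\beta=\beta_i$, and put
$C=\alpha^3s_{i+1}'(\alpha)s_i'(\beta)/\beta\ne0$. By Lemma~\ref{L:lift}, the
residues of the $T_i\nu_r$ are
\[
  C\,g_i'(\zeta)\quad\text{with }g_i(\zeta)=\beta,\qquad\text{and}\qquad
  C\,\frac{\zeta^2}{\alpha^2}\,g_{i+1}'(\zeta)\quad\text{with }
  g_{i+1}(\zeta)=\alpha .
\]
By Lemma~\ref{L:quad}\eqref{quad2}, their sum is
\[
  C\Bigl(\frac1{a_i}+\frac1{b_i}+\frac1{b_{i+1}}+\frac1{c_{i+1}}\Bigr).
\]
This is nonzero, as the four denominators are non-associate primes. Hence
$\nu_1+\dots+\nu_4\ne0$, and some value occurs an odd number of times among
the $\nu_r$.
\end{proof}

\section{Computing the fixed points from the multipliers}\label{S:recover}

\subsection{Period two}
We first show that the multipliers detect how the fixed points degenerate.

\begin{prop}\label{P:unique}
Let $\tilde f$ be a map over $\Omega$ with distinct fixed points
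$\tilde x_0,\dots,\tilde x_d$ of indices $\iota_0,\dots,\iota_d$, normalized
by $(\tilde x_0,\tilde x_{d-1},\tilde x_d)=(0,1,\infty)$. If
$\Lambda_2(\tilde f)=\Lambda_2(f)$, then $\tilde f=f$.
\end{prop}

\begin{proof}
The $\tilde x_i$ are simple fixed points of $\tilde f^{\circ2}$, with
multipliers $\lambda_i^2$. By~\eqref{E:Lambda2}, exactly $2(d-1)$ of the other
fixed points of $\tilde f^{\circ2}$ have integral multiplier, counted with
multiplicity. Summing over the vertices $\xi$ of
$(\tilde x_0,\dots,\tilde x_d)$, we get from Lemma~\ref{L:reduction}
and~\eqref{E:tree} that
\[
  2(d-1)\ \ge\ \sum_\xi e_\xi(e_\xi-1)\ \ge\ 2\sum_\xi(e_\xi-1)\ =\ 2(d-1).
\]
So there are $d-1$ vertices, each has degree $2$, and they account for all
these points.

By Lemma~\ref{L:quad}\eqref{quad1}, a vertex with parts $P,Q,N$ contributes
the residue $1+1/(\iota_P\iota_Q\iota_N)$. We compare with~\eqref{E:residue}
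and use unique factorization. It follows that the partitions of the vertices
are exactly those in~\eqref{E:partition}. The $j$th of them separates $0$,
$\tilde x_j$ and $\infty$, so its vertex is the coordinate $z/\tilde x_j$. In
this coordinate $\tilde x_{j+1}$ reduces to $\infty$. Hence
\[
  \tilde t_j=\tilde x_j/\tilde x_{j+1}\quad\text{satisfies}\quad
  v(\tilde t_j)>0\qquad(1\le j\le d-2).
\]

As $\Omega$ is complete, substituting $\tilde t$ for $t$ defines a
$\Kbar$-algebra homomorphism $\calO[1/(t_1\cdots t_{d-2})]\to\Omega$. The
coefficients of $\Lambda_2$ are regular on $\Rat_d$. They are therefore
polynomials over $K$ in the $t_j^{\pm1}$ and in the inverses of the units
$1+x_i/x_j\in\calO^\times$ for $1\le i<j\le d-1$. So the substitution sends
$\Lambda_2(f)$ to $\Lambda_2(\tilde f)$, and it turns~\eqref{E:Lambda2} into a
factorization of $\Lambda_2(\tilde f)$.

Write $\widetilde T_j=\tilde t_j^{\,2}$. The roots $\mu_{ij}(\widetilde T)$ are
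not integral, while $\mu_j(\widetilde T)$ has the
residue~\eqref{E:residue}. These residues are distinct, so
\[
  \mu_j(\widetilde T)=\mu_j(T)\qquad(1\le j\le d-1).
\]
By Proposition~\ref{P:jacobian} and the formal inverse function theorem, each
$T_l$ is a power series over $\Kbar$ in the $\mu_j-\mu_j(0)$ with
$j\le d-2$. Evaluating it gives $\widetilde T_l=T_l$. Hence $\tilde t=t$, and
$\tilde f=f$ by Lemma~\ref{L:normal}.
\end{proof}

\begin{thm}\label{T:Pi}
The coefficients of $\Pi$ generate $K(T)$ over $K$.
\end{thm}

\begin{proof}
Let $E$ be the field which they generate. It lies in $K(T)$ by
Lemma~\ref{L:Pi}.

Let $D$ be a derivation of $K(T)$ which vanishes on $E$. It is a
$K(T)$-linear combination of the $\partial/\partial T_l$, so it extends to
$\Frac\calO_0$. Each $\mu_j$ is a simple root of $\Pi$, whence $D\mu_j=0$.
Proposition~\ref{P:jacobian} now gives $D=0$. Therefore $K(T)/E$ is finite and
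separable.

Let $\sigma\colon K(T)\to\Omega$ be an embedding over $E$. It extends uniquely
to $F=K(t)$. The map $\sigma(f)$ has distinct normalized fixed points with
indices $\iota_i$, and $\Lambda_2(\sigma(f))=\sigma(\Lambda_2)=\Lambda_2$
by~\eqref{E:Lambda2}. By Proposition~\ref{P:unique} we have $\sigma(f)=f$.
Since the indices are distinct, $\sigma$ fixes every $x_i$, so it is the
inclusion. Hence $E=K(T)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We verify~\eqref{E:goal}. By~\eqref{E:Lambda2}, the field $E_2K$ is generated
over $K$ by the coefficients of $\Pi^2$, that is, by the squares of the
coefficients of $\Pi$. Theorem~\ref{T:Pi} gives
$E_2K=K(T_1^2,\dots,T_{d-2}^2)$.

For $n\ge3$, Proposition~\ref{P:upper} gives
$E_2K\subset E_3K\subset E_nK\subset K(T)$. So $K(T)/E_3K$ is purely
inseparable, and it suffices to show that no nonzero derivation $D$ of $K(T)$
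vanishes on $E_3K$.

Suppose that there is one, and write
$D=\sum_l\delta_lT_l\,\partial/\partial T_l$. After dividing by a coefficient
of least valuation, we may assume that $\delta_i=1$ for some $i$ and that
$v(\delta_l)\ge0$ for all $l$. By Proposition~\ref{P:three} we can write
\[
  \Lambda_3=(Y+\nu)^mQ,\qquad \nu=u/T_i,\qquad u\in\calO_0^\times,
\]
with $m$ odd and $Q(\nu)\ne0$. We apply $D$ to the coefficients, divide by
$(Y+\nu)^{m-1}$ and set $Y=\nu$. This yields $D\nu=0$. But
\[
  \frac{D\nu}\nu=1+\sum_l\delta_l\,\frac{T_l}u\,\frac{\partial u}{\partial T_l},
\]
and every term of the sum has positive valuation. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:inj}]
In characteristic different from $2$, this
is~\cite[Theorem~1.1]{Zha26}. In characteristic $2$, the extension $L/E_2$ is
finite and purely inseparable by Theorem~\ref{T:main}. Hence $\tau_2$ is
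finite and radicial over a dense open subset of the closure of its image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:insep}]
For all $n$ we have $E_n\subset E_1L^2\ne L$, which proves the first claim.
The differentials of the elements of $E_1L^2$ are $L$-linear combinations of
those of the elements of $E_1$. As $E_1$ is finitely generated of
transcendence degree $d$ over the perfect field $k$, they span a space of
dimension at most $d$. So the differentials of the coefficients of all
$\Lambda_n$ have rank at most $d$ at the generic point of $\Rat_d$, and hence
at every point. Their common kernel has dimension at least
$(2d+1)-d\ge4$, while conjugation accounts for at most $3$ dimensions.
\end{proof}

\begin{rk}
The difference between $E_2$ and $E_3$ arises because $\Lambda_2$ lists each
cycle of period two twice. If these cycles are listed once, so that
$\Lambda_2$ is replaced by $\Pi$, then periods one and two already generate
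$E_1L^2$, by Theorem~\ref{T:Pi} and Lemma~\ref{L:descent}. The remaining
degree $2^{d-2}$ has a different source, namely~\eqref{E:fprime}.
\end{rk}

\section{An example}\label{S:example}

\begin{ex}
Let $d=3$, so that the fixed points are $0,t,1,\infty$. There are three cycles
of period two. The sum $\Sigma$ of their multipliers is a rational function
of $T=t^2$ over $K$, and it is regular outside $T=0,1,\infty$. Put
\[
  \kappa_{ij}=\frac{(\iota_i+\iota_j)^3}{\iota_i\iota_j}.
\]
We have $s_1'(\beta_1)/\beta_1=\kappa_{01}$ and
$\alpha_2^3s_2'(\alpha_2)=\kappa_{23}$. By Lemma~\ref{L:lift}, the only
multiplier with a pole at $T=0$ is
$\mu_{12}=\kappa_{01}\kappa_{23}/T+O(1)$. Relabelling the fixed points gives
the principal parts at $T=1$ and $T=\infty$, and we find
\[
  \Sigma=\frac{\kappa_{01}\kappa_{23}}{T}
        +\frac{\kappa_{03}\kappa_{12}}{T+1}
        +\kappa_{02}\kappa_{13}\,T+\Sigma_0,\qquad \Sigma_0\in K .
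\]
Thus the indices and $\Sigma$ leave three candidates for $t^2$. By
Theorem~\ref{T:Pi}, the other two coefficients of $\Pi$ single out one of
them. The cross ratio $t$ is then determined as well, but it is not a rational
function of the indices and the coefficients of the $\Lambda_n$.
\end{ex}

\end{document}
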